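\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\forces}{\Vdash}
\newcommand{\name}[1]{\underset{\sim}{#1}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\lh}{{\rm lh}}
\newcommand{\lev}{{\rm lev}}
\newcommand{\nor}{{\bf nor}}
\newcommand{\add}{{\bf add}}
\newcommand{\cov}{{\bf cov}}
\newcommand{\RO}{{\rm RO}}
\newcommand{\NWD}{{\rm NWD}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bH}{{\bf H}}
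\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\UM}{{\mathbb U}{\mathbb M}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\Qt}{{\mathbb Q}^{\rm tree}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cX}{{\mathcal X}}

\begin{document}

\title{Universal forcing notions and Tukey reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{03E40, 03E17, 03E04}

\begin{abstract}
A complete Boolean algebra embeds completely into the Universal Meager
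algebra if and only if its positive part is a union of countably many directed
sets, each Tukey reducible to the ideal of closed nowhere dense sets. Hence a
single Universal Meager forcing adds generic filters for the forcing notions
of all simplified universality parameters. Ros{\l}anowski and Shelah had
proved this with two steps of the forcing and for regular parameters only. We
show that the result is sharp in several respects. We also answer their
question whether $\add(\cI_\gp)\leq\cov(\cM)$ for all regular $\gp$: this
consistently fails.
\end{abstract}

\maketitle

\section{Introduction}
Shelah's model in which all projective sets have the Baire property
\cite{Sh84} is built from amalgamations and from compositions with the
Universal Meager forcing $\UM$. Ros{\l}anowski and Shelah \cite[\S 2.3]{RS04}
introduced {\em universality parameters} as a source of further forcing
notions fit for such constructions. A parameter $\gp$ determines a family of
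{\em narrow} trees and a forcing notion $\Qt(\gp)$, which is related to these
trees as $\UM$ is related to the nowhere dense ones. In
\cite[Problem 5.5]{RS04} they asked two questions. Is there a parameter, among
those giving sweet forcing notions, whose generic is added by no finite
iteration of $\UM$? Does $\UM$ itself add generics for the standard examples?
In \cite{RS07} they passed to {\em simplified} parameters, which include these
examples, and obtained a partial answer.

\begin{theorem}[Ros{\l}anowski and Shelah \cite{RS07}]
\label{old}
Let $\gp$ be a regular simplified universality parameter. If one adds
successively a Cohen real, a dominating real and a Cohen real, then one adds a
$\Qt(\gp)$--generic filter. Hence $\Qt(\gp)$ embeds completely into the
two-step iteration of $\UM$, and into that of the Hechler forcing $\bbD$.
\end{theorem}

We remove both the regularity assumption and the second step of $\UM$.

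\begin{theorem}
\label{new}
For every simplified universality parameter $\gp$, the forcing notion
$\Qt(\gp)$ embeds completely into $\RO(\UM)$, and into
$\RO(\bbC*\name{\bbD})$.
\end{theorem}

So for simplified parameters the first question has a negative answer, and the
second has a positive one. (The creature-valued parameters of \cite{RS04} are
not treated here, just as they are not in \cite{RS07}.) Theorem \ref{new} is a
case of an exact description of what $\UM$ adds. Let $\NWD$ be the family of
closed nowhere dense subsets of $2^\omega$, ordered by inclusion.

\begin{theorem}
\label{char}
A forcing notion $\bbP$ embeds completely into $\RO(\UM)$ if and only if
$\RO(\bbP)^+$ is a union of countably many directed sets, each Tukey reducible
to $\NWD$.
\end{theorem}

The same holds with $\Qt(\gp)$ and the ideal of $\gp$--narrow sets in place of
$\UM$ and $\NWD$, for any regular $\gp$. Thus complete embeddability among the
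forcing notions of regular parameters is exactly Tukey reducibility among
their ideals. We also show that the natural ways of strengthening
Theorem \ref{new} fail, already for regular parameters.
\begin{itemize}
\item None of the three reals in Theorem \ref{old} can be omitted, for any
regular $\gp$. In particular $\bbD$ cannot replace $\UM$ in Theorem \ref{new}.
\item There is a regular $\gp$ such that $\Qt(\gp)$ and $\UM$ embed into each
other but are not equivalent.
\item There are regular parameters $\gp_A$, for infinite $A\subseteq\omega$,
such that $\Qt(\gp_A)$ embeds into $\Qt(\gp_B)$ if and only if
$A\subseteq^*B$.
\end{itemize}
The last construction gives the consistency of $\add(\cI_\gp)>\cov(\cM)$ for a
regular $\gp$, which answers the problem closing \cite{RS07}. It also embeds
${\mathcal P}(\omega)/{\rm fin}$ into the Tukey order of $G_\delta$
$\sigma$--ideals of compact sets; such a result is listed as not known in
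Solecki's survey \cite[\S 3]{So15}.

Several ideas come from earlier work. Producing a generic filter from a Cohen
real over a model which contains bounds for the old conditions is due to Truss
\cite{Tr77}, and it is also the method of \cite{RS07}. We replace the
permutations used there by Tukey maps. The closure property of ideals on which
we rely was isolated in \cite{RS06}, and it is close to the main axiom of the
basic orders of Solecki and Todorcevic \cite{ST04}. The reduction of narrow
sets to $\NWD$ is an instance of a theorem of Solecki \cite{So11}. Palumbo
\cite{Pa13} found two versions of the Hechler forcing which embed into each
other and are not equivalent.

Section 1 translates parameters into ideals of compact sets and collects the
lemmas. Section 2 proves Theorems \ref{new} and \ref{char}. Section 3 deals
with the first two items above, and Section 4 with the third one and with
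$\add(\cI_\gp)$.
\medskip

\noindent{\bf Notation}\quad We follow \cite{BJ95}, except that, as in
\cite{RS07}, {\em larger conditions are stronger} and names carry a tilde
below.
\begin{enumerate}
\item $\RO(\bbP)^+$ is the set of non-zero elements of the complete Boolean
algebra of $\bbP$, treated as a forcing notion. The {\em cone} $\bbP\rest p$
consists of the conditions stronger than $p$. We write $\bbP\lessdot\bbQ$ if
$\RO(\bbP)$ is isomorphic to a complete subalgebra of $\RO(\bbQ)$. The Cohen,
Hechler, Laver and Mathias forcing notions are $\bbC,\bbD,\bbL,\bbM$.
\item We use three standard facts.
\begin{enumerate}
\item[(F1)] If $\name{G}$ is a $\bbQ$--name for a $\bbP$--generic filter over
$\bV$, then $\RO(\bbP)^+\rest a\lessdot\bbQ$ for some $a$. If every $p\in\bbP$
is forced into $\name{G}$ by some condition, then $\bbP\lessdot\bbQ$.
\item[(F2)] If $\bbP\lessdot\bbQ\rest q$ for densely many $q$, then
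$\bbP\lessdot\bbQ$.
\item[(F3)] If $\name{\bbR}$ is a $\bbQ$--name for a countable forcing notion,
then $\bbQ*\name{\bbR}\lessdot\bbQ\times\bbC$.
\end{enumerate}
\item A map $f:D\longrightarrow E$ of directed sets is {\em Tukey} if for each
$e\in E$ the set $\{d:f(d)\leq e\}$ has an upper bound in $D$. If such a map
exists, we write $D\leq_TE$. Families of sets are ordered by inclusion, and
$\omega^\omega$ is ordered pointwise.
\end{enumerate}

\noindent{\bf Basic convention:} $\bH:\omega\longrightarrow\omega\setminus 2$
and $\cX=\prod_{i<\omega}\bH(i)$. For a finite sequence $\eta$, the cylinder
of its extensions in $\cX$ is $[\eta]$. For $K\subseteq\cX$, the set $K^{(n)}$
is the union of the cylinders $[x\rest n]$, $x\in K$. In generic extensions,
compact sets are reinterpreted by means of their trees. Different ideals may
live on different spaces $\cX$.

\section{Universality parameters and ideals of compact sets}

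\begin{definition}
An {\em ideal} is a family $\cJ\neq\{\emptyset\}$ of compact subsets of $\cX$
which contains $\emptyset$ and is closed under compact subsets and finite
unions. For clopen $U$ let $\cJ\rest U=\{L\in\cJ:L\subseteq U\}$. We call
$\cJ$
\begin{enumerate}
\item {\em sw--closed} (compare \cite{RS06}) if $L\cup\bigcup_nL_n\in\cJ$
whenever $L,L_n\in\cJ$ and $L_n\subseteq L^{(n)}$ for all $n$;
\item {\em proper} if it contains all singletons and its members are nowhere
dense;
\item {\em homogeneous} if $\cJ\leq_T\cJ\rest U$ for every non-empty clopen
$U$.
\end{enumerate}
\end{definition}

\begin{definition}
For an ideal $\cJ$ we define a forcing notion $\bbQ(\cJ)$.

\noindent{\bf A condition} is a pair $(U,L)$, where $U$ is clopen and
$\emptyset\neq L\in\cJ\rest U$.

\noindent{\bf The order} is given by: $(U,L)\leq(U',L')$ if and only if
$U'\subseteq U$ and $L\subseteq L'$.

\noindent The {\em generic set} $\name{L}$ is the intersection of the first
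coordinates of the conditions in the generic filter.
\end{definition}

Conditions $(U,L)$ and $(U',L')$ are compatible exactly when
$L\cup L'\subseteq U\cap U'$. Hence $(U,L)$ is in the generic filter exactly
when $L\subseteq\name{L}\subseteq U$. Considering the conditions
$(U\cap L^{(n)},L)$ we see that, for compact $K$,
\begin{equation}
\label{sep}
(U,L)\forces K\subseteq\name{L}\quad\mbox{ if and only if }\quad K\subseteq L.
\end{equation}

The {\em tree version} of this forcing consists of the pairs $(N,T)$, where
$N<\omega$ and $T$ is the tree of a non-empty member $[T]$ of $\cJ$. A
stronger condition increases $N$ and $T$ without changing the first $N$ levels
of $T$. The map $(N,T)\mapsto([T]^{(N)},[T])$ is a dense embedding of the tree
version into $\bbQ(\cJ)$, so we identify the two. In particular
$\UM=\bbQ(\NWD)$.

\begin{lemma}
\label{diag}
Let $\cJ$ be sw--closed and $L\in\cJ\rest U$. Suppose that
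$\cJ\rest U\subseteq\bigcup_k\cA_k$, where each $\cA_k$ is closed under
compact subsets. Then $\cJ\rest(U\cap L^{(k)})\subseteq\cA_k$ for some $k$.
\end{lemma}

\begin{proof}
Otherwise pick $M_k\in\cJ\rest(U\cap L^{(k)})$ outside $\cA_k$. Then
$L\cup\bigcup_kM_k$ belongs to $\cJ\rest U$ and to no $\cA_k$.
\end{proof}

We now recall the definitions of \cite{RS07}. A {\em finite tree} $S$ of level
$\lev(S)=n$ is the set of initial segments of the members of a non-empty
subset of $\prod_{i<n}\bH(i)$. We put $[S]=\{x\in\cX:x\rest n\in S\}$. For a
tree $T$, $T\rest n$ is the set of its nodes of length at most $n$. A {\em
rational permutation} of $\cX$ applies a permutation of $\bH(i)$ at each
coordinate $i$, and this permutation is the identity for almost all $i$.

\begin{definition}
\label{param}
A {\em (simplified universality) parameter} is a pair $\gp=(\cG,F)$ such that:
\begin{enumerate}
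\item[$(\alpha)$] $\cG$ is a set of triples $(S,a,b)$, where $S$ is a finite
tree and $a\leq b\leq\lev(S)$, and $(\{\langle\rangle\},0,0)\in\cG$;
\item[$(\beta)$] if $(S,a,b)\in\cG$, $\lev(S)\leq\lev(S')$,
$[S']\subseteq[S]$, $a'\leq a$ and $b\leq b'\leq\lev(S')$, then
$(S',a',b')\in\cG$;
\item[$(\gamma)$] $F\in\omega^\omega$ is increasing;
\item[$(\delta)$] if $(S^0,a_0,b_0),(S^1,a_1,b_1)\in\cG$, both trees have
level $\ell$, $[S^0]\cup[S^1]\subseteq[S]$, $\lev(S)<a_0$, $b_0<a_1$ and
$F(b_1)<\ell$, then there is $S^*\supseteq S^0\cup S^1$ of level $\ell$ with
$S^*\rest\lev(S)=S$ and $(S^*,a_0,F(b_1))\in\cG$.
\end{enumerate}
The parameter is {\em regular} if $\cG$ is invariant under rational
permutations and for every $n$:
\begin{enumerate}
\item[(a)] there is $N>n$ such that, whenever $(S,a,b)\in\cG$ and $a\geq N$,
the set $[S]$ includes no cylinder $[\eta]$ with $\lh(\eta)=n$;
\item[(b)] there is $N>n$ such that, whenever $\lev(S)=n$, $\lh(\eta)=N$ and
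$\eta\rest n\in S$, some $(S^*,a,b)\in\cG$ satisfies $n<a\leq b<N$,
$S^*\rest n=S$ and $\eta\in S^*$.
\end{enumerate}
A tree $T$ without maximal nodes is {\em narrow} if for infinitely many $a$
there is $b>a$ with $(T\rest(b+1),a,b)\in\cG$. We assume that narrow trees
exist, as otherwise there is no forcing notion to consider. The family
$\cK_\gp$ consists of $\emptyset$ and the sets $[T]$ for narrow $T$, and
$\cI_\gp$ is the $\sigma$--ideal of sets covered by countably many members of
$\cK_\gp$. Finally, $\Qt(\gp)$ is the tree version of $\bbQ(\cK_\gp)$.
\end{definition}

\begin{proposition}
\label{narrow}
Let $\gp$ be a parameter.
\begin{enumerate}
\item $\cK_\gp$ is an sw--closed ideal. It is $G_\delta$ in the space of
compact sets, and it contains every compact set belonging to $\cI_\gp$.
\item (Compare \cite{So11}) $\cK_\gp\leq_T\NWD$.
\item If $\gp$ is regular, then $\cK_\gp$ is proper and homogeneous. The ideal
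$\NWD$ is also proper, homogeneous and sw--closed.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\geq1$ call a compact set {\em $a$--small} if it is included in $[S]$
for some $(S,a,b)\in\cG$. By $(\beta)$, the family $\cK_\gp$ consists of the
compact sets which are $a$--small for all $a\geq1$, so it is $G_\delta$. The
main point is:
\begin{enumerate}
\item[$(\otimes)$] if $C$ is $a$--small and $K\in\cK_\gp$, then $C\cup K$ is
$a$--small.
\end{enumerate}
To see this, take $(S^0,a,b_0),(S^1,a_1,b_1)\in\cG$ with $C\subseteq[S^0]$,
$K\subseteq[S^1]$ and $a_1>b_0$. By $(\beta)$ we may assume that both trees
have the same level, larger than $F(b_1)$. Now apply $(\delta)$ with
$S=\{\langle\rangle\}$.

(1)\quad By $(\otimes)$, $\cK_\gp$ is an ideal. Let a compact set $K$ be
covered by sets $K_n\in\cK_\gp$. Using $(\otimes)$ choose an increasing
sequence of $a$--small clopen sets $C_n\supseteq K_n$. One of them includes
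$K$, so $K$ is $a$--small. Thus $K\in\cK_\gp$. In particular $\cK_\gp$ is
sw--closed.

(2)\quad For $a\geq1$ and $t\in2^{<\omega}$ we define $a$--small clopen sets
$C^a_t$, starting with $C^a_{\langle\rangle}=\emptyset$. If $t$ is empty or
ends with $1$, put $C^a_{t\conc0^j}=C^a_t$ for all $j$, and let
$\langle C^a_{t\conc0^j\conc1}:j<\omega\rangle$ list all $a$--small clopen
supersets of $C^a_t$, each infinitely often. For $K\in\cK_\gp$ the set
\[N_a(K)=\{y\in2^\omega:(\forall n)(K\not\subseteq C^a_{y\rest n})\}\]
is closed, and it is nowhere dense by $(\otimes)$. If
$[t]\cap N_a(K)=\emptyset$, then $t\conc0^\omega\notin N_a(K)$, so
$K\subseteq C^a_t$. Put
\[f(K)=\{0^\omega\}\cup\{0^a\conc1\conc y:a\geq1,\ y\in N_a(K)\}\in\NWD.\]
Given $N\in\NWD$, choose $t_a$ with $[0^a\conc1\conc t_a]\cap N=\emptyset$.
Every $K$ with $f(K)\subseteq N$ is included in
$\bigcap_aC^a_{t_a}\in\cK_\gp$. So $f$ is Tukey.

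(3)\quad By (a), members of $\cK_\gp$ are nowhere dense. A rational
permutation moves any given point into any given $[S]$, so singletons are
$a$--small for all $a$. Let $[\eta]\subseteq U$, and let $\Pi$ be the finite
group of rational permutations acting only on coordinates below $\lh(\eta)$.
The map $K\mapsto[\eta]\cap\bigcup_{\pi\in\Pi}\pi[K]$ sends $\cK_\gp$ into
$\cK_\gp\rest U$. If its value at $K$ is included in $L$, then
$K\subseteq\bigcup_{\pi\in\Pi}\pi[L]$, so the map is Tukey. The same map works
for $\NWD$, which is sw--closed by the Baire category theorem.
\end{proof}

The following parameters are variants of the examples in \cite{RS07} connected
with the strong PP--property.

\begin{example}
\label{ex}
Let $A\subseteq\omega$ be infinite, and let $\rho(a,i)$ be real numbers with
$1\leq\rho(a+1,i)\leq\rho(a,i)<\bH(i)$ for $a\geq1$. An {\em $a$--cover} of a
set $K$ is a sequence $\langle w_i:i\in A\cap[a,b)\rangle$ such that
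$w_i\subseteq\bH(i)$, $|w_i|\leq\rho(a,i)$, and every $x\in K$ satisfies
$x(i)\in w_i$ for some $i$. Let $\cG$ consist of the triples $(S,a,b)$,
$a\leq b\leq\lev(S)$, such that either $a=0$ or $[S]$ has an $a$--cover
indexed by $A\cap[a,b)$. Let $F$ be increasing with
$A\cap[n,F(n))\neq\emptyset$ for all $n$. Then $\gp^{\rho,A}=(\cG,F)$ is a
regular parameter, and a compact set is in $\cK_{\gp^{\rho,A}}$ exactly when
it has an $a$--cover for each $a\geq1$.
\end{example}

\begin{proof}
Clauses $(\alpha)$--$(\gamma)$, invariance and the last assertion are
immediate. For $(\delta)$, join the two covers and add $w_i=\{0\}$ for one
$i\in A\cap[b_1,F(b_1))$. Obtain $S^*$ by adding to $S^0\cup S^1$ the
extensions by zeros of the maximal nodes of $S$. Clause (a) holds with $N=n+1$
because $|w_i|<\bH(i)$. For (b) take $a=n+1$, $b=F(a)$ and $N=b+1$, extend
each maximal node of $S$ by $\eta\rest[n,N)$, and put $w_i=\{\eta(i)\}$.
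\end{proof}

\begin{definition}
Let $D$ be a directed set. A forcing notion is {\em $D$--filtered} if it is a
union of countably many directed subsets, each Tukey reducible to $D$.
\end{definition}

\begin{lemma}
\label{filt}
\begin{enumerate}
\item If $\bbS$ is $D$--filtered, then so is each cone of $\bbS$, and so is
$\RO(\bbP)^+$ for every $\bbP\lessdot\bbS$.
\item For every ideal $\cJ$, the forcing notion $\bbQ(\cJ)$ is
$\cJ$--filtered.
\item If $q=(U,L)\in\bbQ(\cJ)$ and $\RO(\bbQ(\cJ)\rest q)^+$ is $D$--filtered,
then $\cJ\rest U\leq_T\omega\times D$.
\item If $\cJ$ is proper, then $\omega\times\cJ\leq_T\cJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Let $\bbS=\bigcup_nS_n$ witness the assumption. A cone meets $S_n$ in
a final segment or not at all, which gives the first part. Treat $\RO(\bbP)$
as a complete subalgebra of $\RO(\bbS)$, and let $\pi(s)$ be the strongest
element of $\RO(\bbP)^+$ weaker than $s$. Let $P_n$ be the set of those
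$a\in\RO(\bbP)^+$ which are weaker than some $s_a\in S_n$. If
$s_a\leq s\in S_n$, then $a\leq\pi(s)\in P_n$. Hence $P_n$ is directed and
$a\mapsto s_a$ is Tukey. The sets $P_n$ cover $\RO(\bbP)^+$.

(2)\quad The conditions with a given first coordinate $U$ form a directed set,
on which $(U,L)\mapsto L$ is Tukey.

(3)\quad Let $P_n$ and $f_n:P_n\longrightarrow D$ witness the assumption. For
$K\in\cJ\rest U$ let $q_K=(U,L\cup K)$, choose $n$ with $q_K\in P_n$, and send
$K$ to $(n,f_n(q_K))$. For fixed $n$ and $d$, a single condition
$(U',L')\geq q$ forces into the generic filter all $q_K\in P_n$ with
$f_n(q_K)\leq d$. By \eqref{sep}, all these $K$ are included in $L'$. Only
finitely many $n$ lie below a given bound, so the map is Tukey.

(4)\quad Let $E_n$ be finite with $E_n^{(n)}=\cX$. A member of $\cJ$ includes
only finitely many $E_n$, so $(n,L)\mapsto L\cup E_n$ is Tukey.
\end{proof}

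\begin{lemma}
\label{reals}
Let $\cJ$ be a proper sw--closed ideal. Then $\bbQ(\cJ)$ forces that there are
a Cohen real over $\bV$ and a set $R\subseteq\omega$ such that
\begin{enumerate}
\item[(i)] $R\cap A$ is infinite for every infinite $A\subseteq\omega$ from
$\bV$, and
\item[(ii)] for every $f\in\omega^\omega\cap\bV$ we have $|R\cap f(n)|\leq n$
for almost all $n$.
\end{enumerate}
In particular, $\bbC\lessdot\bbQ(\cJ)\rest q$ for every $q$.
\end{lemma}

\begin{proof}
Work above a condition $(U,L)$ and fix $y\in L$. Choose pairwise disjoint
cylinders $[\eta_k]\subseteq U\cap[y\rest k]$. Order finite sequences first by
length and then lexicographically. Let $\name{\nu}_k$ name the first proper
extension $\nu$ of $\eta_k$ with $[\nu]\cap\name{L}=\emptyset$. Let
$(U',L')\geq(U,L)$, and take $m$ such that $[\eta_k]\subseteq U'$ for
$k\geq m$. We may strengthen $(U',L')$ in the following ways.
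\begin{itemize}
\item For any $k$, we may decide $\name{\nu}_k$ by a change inside $[\eta_k]$
only. Since $L'$ is nowhere dense, it is enough to shrink $U'$ there to
$(L')^{(j)}$ for a large $j$.
\item If $k\geq m$ and $\nu$ is a proper extension of $\eta_k$ with
$[\nu]\cap L'=\emptyset$, we may force $\name{\nu}_k=\nu$ by a change inside
$[\eta_k]$ only. Remove $[\nu]$ from $U'$, and add to $L'$ a point of
$[\nu']\setminus[\nu]$ for each earlier proper extension $\nu'$ of $\eta_k$.
Such a $\nu$ exists with any large enough length and any last entry.
\item Given $f\in\omega^\omega$, we may force $\lh(\name{\nu}_k)>f(k)$ for all
$k\geq m$. For each such $k$, add to $L'$ a finite subset of $[\eta_k]$
meeting all its subcylinders of length at most $f(k)$. The result is in $\cJ$,
as $\cJ$ is sw--closed.
\end{itemize}
By the first two items, the real which records whether the last entry of
$\nu_k$ is $0$ is Cohen over $\bV$. By the last two, $d(k)=\lh(\nu_k)$ is
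dominating and takes infinitely many values in each infinite set from $\bV$.
Let $R$ be the range of $d$; then (i) holds. For increasing $f$ we have
$d(k)\geq f(2k)$ for almost all $k$, and (ii) follows. The last assertion
follows from (F1), since all cones of $\RO(\bbC)^+$ are equivalent to $\bbC$.
\end{proof}

\section{Generic objects added in one step}
The following is our main result. Theorem \ref{char} is its case $\cJ=\NWD$.

\begin{theorem}
\label{main}
Let $\cJ$ be a proper homogeneous sw--closed ideal. For every forcing notion
$\bbP$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\bbP\lessdot\bbQ(\cJ)$.
\item[(b)] $\RO(\bbP)^+$ is $\cJ$--filtered.
\item[(c)] $\bbP\lessdot\bbQ(\cJ)\rest q$ for every $q\in\bbQ(\cJ)$.
\end{enumerate}
These conditions hold whenever $\bbP$ itself is $\cJ$--filtered.
\end{theorem}

\begin{proof}
By (F2), (c) implies (a), and by \ref{filt}(1,2), (a) implies (b). It remains
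to prove (c) for a $\cJ$--filtered $\bbP$, since this may then be applied to
$\RO(\bbP)^+$.

Let $\bbP=\bigcup_nP_n$, where each $P_n$ is directed and $P_n\leq_T\cJ$. Let
$\Lambda$ be the countable set of pairs $(n,O)$ with $n<\omega$ and $O$
non-empty clopen. By homogeneity there are Tukey maps
$f_{n,O}:P_n\longrightarrow\cJ\rest O$. For finite $e\subseteq\Lambda$ and
$M\in\cJ$ put
\[\Phi(e,M)=\bigcup_{(n,O)\in e}\{p\in P_n:f_{n,O}(p)\subseteq M\}.\]
This set increases with $e$ and with $M$. Since $M\cap O\in\cJ\rest O$,
\begin{enumerate}
\item[$(\circledast)$] $\Phi(\{(n,O)\},M)$ has an upper bound in $P_n$.
\end{enumerate}
Let $\name{G}$ name the generic filter of $\bbQ(\cJ)$. In the extension we
define a countable forcing notion $\name{\bbR}$.

\noindent{\bf A condition} is a finite $e\subseteq\Lambda$ such that for every
$(U,L)\in\name{G}$ the set $\Phi(e,L)$ has an upper bound in $\bbP$.

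\noindent{\bf The order} is inclusion.

\begin{claim}
\label{dense}
Let $\cD\subseteq\bbP$ be open dense and let $(U,L)\forces e\in\name{\bbR}$.
Then there are $(U',L')\geq(U,L)$ and $e'\supseteq e$ such that
$(U',L')\forces e'\in\name{\bbR}$ and $\Phi(e',L')\cap\cD\neq\emptyset$.
\end{claim}

\begin{proof}[Proof of the Claim]
If $P_k\cap\cD\neq\emptyset$, let $\cA_k$ be the family of all
$M\in\cJ\rest U$ such that $\Phi(e,M)$ has an upper bound in $P_k$. Otherwise
let $\cA_k=\emptyset$. For $M\in\cJ\rest U$ the condition $(U,L\cup M)$ forces
$e\in\name{\bbR}$. So $\Phi(e,M)$ has an upper bound, which may be taken in
$\cD$. Thus the families $\cA_k$ cover $\cJ\rest U$. By \ref{diag} there is
$k$ such that $\cJ\rest U'\subseteq\cA_k$, where $U'=U\cap L^{(k)}$. In
particular we may pick $p\in P_k\cap\cD$. Put
\[e'=e\cup\{(k,U')\}\quad\mbox{ and }\quad L'=L\cup f_{k,U'}(p).\]
Then $p\in\Phi(e',L')$. If $(U'',M)$ is compatible with $(U',L')$, then
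$M\subseteq U'$, so $\Phi(e,M)$ has an upper bound in $P_k$. By
$(\circledast)$ so does $\Phi(\{(k,U')\},M)$. As $P_k$ is directed,
$\Phi(e',M)$ has an upper bound. Hence $(U',L')\forces e'\in\name{\bbR}$.
\end{proof}

\begin{claim}
\label{times}
$\bbP\lessdot(\bbQ(\cJ)\rest q)\times\bbC$ for every $q\in\bbQ(\cJ)$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $G*H$ be generic for $(\bbQ(\cJ)\rest q)*\name{\bbR}$, and let $\Psi$ be
the union of the sets $\Phi(e,L)$ for $e\in H$ and $(U,L)\in G$. Any two
members of $\Psi$ lie in one of these sets, so they are compatible. By
\ref{dense} and genericity, $\Psi$ meets every open dense subset of $\bbP$
from $\bV$. Hence the conditions weaker than members of $\Psi$ form a
$\bbP$--generic filter over $\bV$. Let $q=(U,L)$ and $p\in P_n$. By
$(\circledast)$, the pair $\big((U,L\cup f_{n,U}(p)),\{(n,U)\}\big)$ is a
condition, and it forces $p$ into this filter. Now use (F1) and (F3).
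\end{proof}

It remains to absorb $\bbC$. Given a condition $(U,L)$, split $U$ into two
non-empty clopen sets $U_0,U_1$. Adding two points to $L$, we get a stronger
condition $q=(U,L')$ such that $L'$ meets both of them. Let
$q_i=(U_i,L'\cap U_i)$. By \ref{times} and \ref{reals},
\[\bbP\ \lessdot\ (\bbQ(\cJ)\rest q_0)\times\bbC\ \lessdot\
(\bbQ(\cJ)\rest q_0)\times(\bbQ(\cJ)\rest q_1)\ \cong\ \bbQ(\cJ)\rest q.\]
Such conditions $q$ are dense, so (c) follows from (F2).
\end{proof}

\begin{corollary}
\label{tukey}
Let $\cI$ be any ideal and let $\cJ$ be a proper homogeneous sw--closed ideal.
Then $\bbQ(\cI)\lessdot\bbQ(\cJ)$ if and only if $\cI\leq_T\cJ$.
\end{corollary}

\begin{proof}
If $\cI\leq_T\cJ$, then $\bbQ(\cI)$ is $\cJ$--filtered by \ref{filt}(2), and
\ref{main} applies. For the converse apply \ref{filt} to a condition of the
form $(\cX,K)$ to get $\cI\leq_T\omega\times\cJ\leq_T\cJ$.
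\end{proof}

The next corollary contains Theorem \ref{new}, as well as Theorem \ref{old}
for arbitrary parameters.

\begin{corollary}
\label{maincor}
Let $\bbP\in\bV$ be $\NWD$--filtered; for instance, let $\bbP=\Qt(\gp)$ for
any parameter $\gp$.
\begin{enumerate}
\item $\bbP\lessdot\UM$.
\item Let $\bV\subseteq\bV_1\subseteq\bV_2\subseteq\bV_3$ be universes.
Suppose that $\bV_1$ contains a Cohen real over $\bV$, $\bV_2$ contains a
dominating real over $\bV_1$, and $\bV_3$ contains a Cohen real over $\bV_2$.
Then $\bV_3$ contains a $\bbP$--generic filter over $\bV$.
\item $\bbP\lessdot\bbC*\name{\bbD}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The forcing notion $\Qt(\gp)$ is $\NWD$--filtered by \ref{narrow}(2) and
\ref{filt}(2). Part (1) follows from \ref{main}.

(2)\quad By (1) it suffices to find a $\UM$--generic filter. We recall the
argument of Truss \cite{Tr77}. Let $c\in2^\omega$ and $d$ be the first two
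reals, with $d(n)>n$ for all $n$. The closed sets
\[N_k=\{y\in2^\omega:(\forall n\geq k)(y\rest[n,d(n))\neq c\rest[n,d(n)))\}\]
omit the finite modifications of $c$, so they are nowhere dense. A set
$K\in\NWD^\bV$ also omits them. Hence there is $h\in\bV_1$ such that no
$y\in K$ agrees with $c$ on any interval $[n,h(n))$. As $d$ dominates $h$,
some $N_k$ includes $K$.

Let $\bbR$ be the countable set of conditions $(U,N)\in\UM^{\bV_2}$ in which
$N$ is a finite union of sets $N_k\cap O$ with $O$ clopen. A maximal antichain
of $\UM^\bV$ lying in $\bV$ is countable, and it stays maximal in $\bV_2$ by
$\Pi^1_1$--absoluteness. So each $(U,N)\in\bbR$ is compatible with some member
$(U',K)$ of it. If $K\subseteq N_k$, then
$(U\cap U',N\cup(N_k\cap U\cap U'))\in\bbR$ is stronger than both. The third
real gives an $\bbR$--generic filter over $\bV_2$, and the old conditions
weaker than its members form a $\UM$--generic filter over $\bV$.

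(3)\quad If $d$ is a Hechler real over $\bV[c]$, then $\lfloor d/2\rfloor$ is
dominating over $\bV[c]$ and $d\bmod2$ is Cohen over
$\bV[c][\lfloor d/2\rfloor]$. So $\bbC*\name{\bbD}$ adds a $\UM$--generic
filter. By (F1), $\RO(\UM)^+\rest a\lessdot\bbC*\name{\bbD}$ for some $a$. By
\ref{main}(c) and (F2), $\bbP\lessdot\RO(\UM)^+\rest a$.
\end{proof}

\begin{remark}
Corollary \ref{tukey} turns known Tukey inequalities into statements about
forcing; see \cite[\S 4]{So15} for the two used here. M\'atrai \cite{Ma10} and
Moore and Solecki \cite{MS08} found $G_\delta$ $\sigma$--ideals $\cI$ of
compact sets with $\cI\not\leq_T\NWD$. For them $\bbQ(\cI)$ does not embed
into $\UM$, so \ref{maincor}(1) does not extend to all Borel sw--closed
ideals. By results of Fremlin \cite{Fr91}, M\'atrai, and Solecki and
Todorcevic \cite{ST11}, $\NWD$ is not Tukey reducible to the ideal of compact
null sets. So $\UM$ does not embed into the forcing notion of that ideal.
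\end{remark}

\section{Limits of the main result}
We first show that each of the three reals in \ref{maincor}(2) is needed. Note
that the dominating real in \ref{maincor}(3) is a Hechler real; it cannot be
replaced by an arbitrary one.

\begin{theorem}
\label{sharp}
Let $\cJ$ be a proper sw--closed ideal; for instance, let $\cJ=\cK_\gp$ for a
regular $\gp$. No extension by one of the following forcing notions contains a
$\bbQ(\cJ)$--generic filter over $\bV$:
\begin{enumerate}
\item $\bbD\times\bbC$ (and hence $\bbD$ or $\bbC\times\bbC$);
\item $\bbC*\name{\bbL}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)\quad Grouping conditions by the Hechler stem and the Cohen coordinate, we
see that $\bbD\times\bbC$ is $\omega^\omega$--filtered. Suppose that one of
its conditions forces the existence of a generic filter. By (F1) and
\ref{filt}(1,3) there is a Tukey map
$f:\cJ\rest U\longrightarrow\omega^\omega$ for some non-empty clopen $U$. For
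$s\in\omega^{<\omega}$ let $\cA_s$ be the closure, under compact subsets and
finite unions, of
\[\{L\in\cJ\rest U:(\forall i<\lh(s))(f(L)(i)\leq s(i))\}.\]
Then $\cA_{\langle\rangle}=\cJ\rest U$, and $\cA_s$ is the increasing union of
the families $\cA_{s\conc k}$. Suppose that $\cA_s=\cJ\rest U$. By \ref{diag},
applied to singletons, each point of $U$ has a clopen neighbourhood $O$ such
that $\cJ\rest O\subseteq\cA_{s\conc k}$ for some $k$. By compactness,
$\cA_{s\conc k}=\cJ\rest U$ for some $k$.

We thus get $h\in\omega^\omega$ with $\cA_{h\rest n}=\cJ\rest U$ for all $n$.
Let $\{x_n:n<\omega\}$ be dense in $U$, and choose $L_n\ni x_n$ with
$f(L_n)(i)\leq h(i)$ for $i<n$. The set $\{f(L_n):n<\omega\}$ is pointwise
bounded. So one member of $\cJ$ includes all $L_n$, and hence includes $U$.
This contradicts properness.

(2)\quad Work in a Cohen extension $\bV[c]$. There, no real dominates $\bV$,
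and $2^\omega\cap\bV$ is not meager. By \ref{reals} it suffices to refute the
assumption that a Laver tree $T$ forces that $\name{R}$ satisfies
\ref{reals}(i,ii). Below, nodes of a Laver tree are assumed to extend its
stem, and $T_\tau$ is the part of $T$ comparable with $\tau$.

We shrink $T$ level by level. At a node $\sigma$, use pure decision to make
$T_\tau$ decide $\name{R}\cap j$, where $\tau$ is the $j$th successor of
$\sigma$. Then keep infinitely many successors along which these decisions
converge. As a result we may assume that for every node $\sigma$ there is
$R_\sigma\subseteq\omega$ such that, for each $m$,
\[T_\tau\forces\name{R}\cap m=R_\sigma\cap m\quad\mbox{ for almost all
successors $\tau$ of $\sigma$.}\]
Consequently, if a condition $T'\subseteq T$ forces that $\name{R}\cap m$
belongs to a given set, then $R_\sigma\cap m$ belongs to this set for every
node $\sigma$ of $T'$. In particular, $R_\tau$ converges to $R_\sigma$ as
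$\tau$ runs over the successors of $\sigma$. Also, if $\ell$ is the generic
branch, then $R_{\ell\rest n}$ converges to $R$.

Since no real dominates $\bV$, there is $f\in\bV$ such that each infinite
$R_\sigma$ satisfies $|R_\sigma\cap f(n)|>n$ for infinitely many $n$. Take
$n_0$ and $T'\subseteq T$ forcing $|\name{R}\cap f(n)|\leq n$ for all
$n\geq n_0$. Then $R_\sigma$ is finite for every node $\sigma$ of $T'$.

For such $\sigma$ and its successors $\tau$ in $T'$, the sets
$R_\tau\setminus R_\sigma$ are finite, and each integer lies in only finitely
many of them. Therefore comeager many infinite $A\subseteq\omega$ have the
property that every node $\sigma$ of $T'$ has infinitely many successors
$\tau\in T'$ with $A\cap R_\tau\subseteq R_\sigma$. Choose such an $A$ in
$\bV$, and prune $T'$ to these successors. If $\sigma_0$ is the stem of $T'$,
the resulting condition forces $A\cap\name{R}\subseteq R_{\sigma_0}$. This
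contradicts \ref{reals}(i).
\end{proof}

Next we show that Tukey equivalence does not give forcing equivalence.

\begin{theorem}
\label{noniso}
Suppose that $\sum_i1/\bH(i)<\infty$, and let $\gp=\gp^{\rho,\omega}$ with
$\rho\equiv1$ (see \ref{ex}). Then $\Qt(\gp)\lessdot\UM$ and
$\UM\lessdot\Qt(\gp)$, but no cone of $\RO(\UM)^+$ is isomorphic to a cone of
$\RO(\Qt(\gp))^+$.
\end{theorem}

\begin{proof}
For $z\in\cX$ and a sequence $\bar I$ of consecutive non-empty finite
intervals of $\omega$, put
\[Z(\bar I,z)=\{x\in\cX:(\forall k)(\exists i\in I_k)(x(i)=z(i))\}.\]
These sets are cofinal in $\cK_\gp$, and they are null for the product measure
$\mu$.

For $N\in\NWD$ choose $z\in2^\omega\subseteq\cX$ and $\bar I$ such that no
$y\in N$ agrees with $z$ on any $I_k$. Send $N$ to $Z(\bar I,z)$. Suppose that
$Z(\bar I,z)\subseteq Z(\bar J,z')$. Then every $J_l$ includes some $I_k$ on
which $z=z'$. Indeed, otherwise pick $i_k\in I_k$ such that $i_k\notin J_l$ or
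$z(i_k)\neq z'(i_k)$. A point which agrees with $z$ at all $i_k$ and differs
from $z'$ elsewhere lies in $Z(\bar I,z)\setminus Z(\bar J,z')$. It follows
that $N$ is included in the closed nowhere dense set of those $y\in2^\omega$
which agree with $\min(z',1)$ on no $J_l$. Thus $\NWD\leq_T\cK_\gp$, and both
embeddings follow from \ref{tukey} and \ref{narrow}.

Now suppose that two cones are isomorphic, and identify them. We may assume
that the second one is determined by a condition
$q=(O_0,L_0)\in\bbQ(\cK_\gp)$. All conditions below are taken from the common
cone. Let $\name{K}$ and $\name{L}$ be the generic sets of $\UM$ and
$\bbQ(\cK_\gp)$. For each $x\in O_0$ choose $(U_x,K_x)\in\UM$ forcing
$x\in\name{L}$. For clopen $U,W$ let
\[E_{U,W}=\{x\in O_0:U_x=U\ \&\ K_x\subseteq W\}.\]
Pick $x_*\in O_0$ outside all those sets $E_{U,W}$ which are null, and put
$U=U_{x_*}$.

For clopen $O$ let $\cA_O$ be the family of all $K\in\NWD$ such that some
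condition $(O,L)\geq q$ forces $K\subseteq\name{K}\subseteq U$. If
$K\in\NWD\rest U$, then $(U,K_{x_*}\cup K)$ forces this statement, so $K$ lies
in some $\cA_O$. By \ref{diag} there are $O$ and a clopen $W\supseteq K_{x_*}$
with $\NWD\rest W\subseteq\cA_O$. The set $E=E_{U,W}$ contains $x_*$, so it is
not null.

For $x\in E$ let $\cB_x$ be defined as $\cA_O$, but with the additional demand
$x\notin L$. This family is closed under compact subsets and under unions of
two members. Moreover $K_x\notin\cB_x$. Indeed, if $(O,L)$ forces
$K_x\subseteq\name{K}\subseteq U$, then it forces $(U_x,K_x)$ into the generic
filter, so $x\in L$ by \eqref{sep}. By compactness there is $y_x\in K_x$ such
that
\begin{equation}
\label{germ}
K_x\cap[y_x\rest n]\notin\cB_x\quad\mbox{ for all }n.
\end{equation}

Let $C\subseteq\cX\times W$ be the closure of $\{(x,y_x):x\in E\}$. Its
projection to $\cX$ has positive measure. For $z$ in this projection let
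$r(z)$ be the lexicographically least $y$ with $(z,y)\in C$; the function $r$
is Borel. Every non-zero finite Borel measure on $W$ is positive on some
compact nowhere dense set. So there is $N\in\NWD\rest W$ such that
$P=r^{-1}[N]$ has positive measure.

Choose a sequence $\langle z_n:n<\omega\rangle$ in $P$, every tail of which is
dense in $P$. Choose $x_n\in E$ with $x_n\rest n=z_n\rest n$ and
$y_{x_n}\rest n=r(z_n)\rest n$. As $\NWD$ is sw--closed,
\[K=N\cup\bigcup_n\big(K_{x_n}\cap[y_{x_n}\rest n]\big)\in\NWD\rest W.\]
So some $(O,L)\geq q$ forces $K\subseteq\name{K}\subseteq U$. By \eqref{germ},
$x_n\in L$ for all $n$. Since $L$ is closed, it includes $P$. But $L$ is null,
a contradiction.
\end{proof}

\section{The ideals $\cI_\gp$}
Here $\add(\cI_\gp)$ is the least size of a subfamily of $\cI_\gp$ whose union
is not in $\cI_\gp$, and $\cov(\cM)$ is the least number of meager sets
covering $\cX$. It is proved in \cite{RS07} that
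$\add(\cM)\leq\add(\cI_\gp)\leq\gb$ for regular $\gp$, and it is asked there
whether always $\add(\cI_\gp)\leq\cov(\cM)$.

We fix a fast growing $\bH$. By induction on $n$ let
\[m_n=\prod_{i<n}|\Omega_i|,\qquad r_n=2+\sum_{i<n}2^{\bH(i)},\]
choose an integer $h_n>\max(m_n^{2n},r_n^{n2^n})$, put $\bH(n)=h_n^{n+1}$, and
let $\Omega_n$ be the set of all families of at most $h_n$ subsets of
$\bH(n)$. Note that $m_n\geq2^n$. Let $\rho(a,i)=\bH(i)^{1/(a+1)}$. For
infinite $A\subseteq\omega$ let $\gp_A=\gp^{\rho,A}$ be the regular parameter
from \ref{ex}, and write $\cK_A$ for $\cK_{\gp_A}$.

\begin{theorem}
\label{many}
Let $A,B\subseteq\omega$ be infinite.
\begin{enumerate}
\item If $\omega\setminus B$ is infinite, then some generic extension
satisfies
\[\cov(\cM)=\aleph_1<\add(\cI_{\gp_B})=\aleph_2.\]
\item $\Qt(\gp_A)\lessdot\Qt(\gp_B)$ if and only if $\cK_A\leq_T\cK_B$, if and
only if $A\subseteq^*B$.
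\end{enumerate}
\end{theorem}

The proof adds dominating reals, together with slaloms on the coordinates in
$B$. The slalom forcing is of a familiar type (compare \cite{GS93, RS99}), and
the iteration is analysed by the fusion method of \cite{La76, Ba83}. Bounded
slaloms are used for a related purpose, the additivity of a Hausdorff measure,
by Goto \cite{Go26}.

For non-empty $Z\subseteq\Omega_i$ let $\|Z\|$ be the largest $k\leq h_i$ such
that every family of at most $k$ subsets of $\bH(i)$ is included in a member
of $Z$. Put
\[\nor(Z)=2^{-i}\log_{r_i}(\|Z\|+1).\]
Then $\nor(\Omega_i)\geq i$, and the following hold.
\begin{enumerate}
\item[(N1)] If $Z$ is split into $r\leq r_i$ pieces, then some piece has norm
at least $\nor(Z)-2^{-i}$.
\item[(N2)] If $\nor(Z)\geq1$ and $w\subseteq\bH(i)$, then
$Z'=\{z\in Z:w\in z\}$ has norm at least $\nor(Z)-1$.
\end{enumerate}
For (N1), some piece $Z'$ satisfies $\|Z'\|\geq\lfloor\|Z\|/r\rfloor$, since
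otherwise the union of $r$ counterexamples would contradict the definition of
$\|Z\|$. For (N2), note that $\|Z'\|\geq\|Z\|-1\geq0$.

\begin{definition}
Let $B$ be infinite. For a non-empty compact
$p\subseteq\prod_{i\in B}\Omega_i$, the {\em nodes of $p$ of level} $i\in B$
are the restrictions $z\rest(B\cap i)$, $z\in p$. For such a node $\sigma$ let
$\nor_p(\sigma)=\nor(\{z(i):\sigma\subseteq z\in p\})$. We define a forcing
notion $\bbS_B$.

\noindent{\bf A condition} is a set $p$ as above such that the least norm of a
node of level $i$ tends to infinity with $i\in B$.

\noindent{\bf The order} is reverse inclusion. We write $p\leq_nq$ if
$p\leq q$, the sets $p$ and $q$ have the same restrictions to $B\cap n$, and
for every node $\sigma$ of $q$
\begin{equation}
\label{loss}
\nor_q(\sigma)\geq\min(\nor_p(\sigma),n)-2^{-n}.
\end{equation}
For Mathias conditions, $p\leq_nq$ means that $p\leq q$, the stems are equal,
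and the infinite parts have the same first $n$ elements.
\end{definition}

By (N2), $\bbS_B$ adds $z\in\prod_{i\in B}\Omega_i$ such that every sequence
of sets $w_i\subseteq\bH(i)$ from $\bV$ satisfies $w_i\in z(i)$ for almost all
$i\in B$.

\begin{lemma}
\label{step}
Let $\bbQ$ be $\bbS_B$ or $\bbM$.
\begin{enumerate}
\item If $p_n\leq_np_{n+1}$ for all $n\geq n_0$, then these conditions have an
upper bound.
\item Let $p\in\bbQ$ and $n<\omega$. Let $\name{x}$ name an element of a set
$E_0$ with $|E_0|<r_{\min(B\setminus n)}$, and let $\name{y}$ name an element
of $\bV$. Then there are $q\geq_np$, a set $E\subseteq E_0$ with
$|E|\leq m_n$, and a countable set $Y$ such that
$q\forces\name{x}\in E\ \&\ \name{y}\in Y$.
\item $\bbQ$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bbM$ this is standard: use Axiom A for $\name{y}$, and then use pure
decision for $\name{x}$, once for each of the $2^n$ subsets of the first $n$
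elements. Let $\bbQ=\bbS_B$.

(1)\quad Let $q=\bigcap_np_n$. The nodes of $p_n$ of any given level
stabilize, and they are the nodes of $q$. For every node $\sigma$ of $q$ and
$n\geq n_0$, \eqref{loss} gives
$\nor_q(\sigma)\geq\min(\nor_{p_n}(\sigma),n)-2$. So $q$ is a condition.

(2)\quad Call a node $\sigma$ of $p$ of level at least $n$ {\em good} if there
is a condition $q\subseteq p$ such that
\begin{itemize}
\item all members of $q$ extend $\sigma$,
\item \eqref{loss} holds at $\sigma$ and at all higher nodes of $q$, and
\item $q$ decides $\name{x}$ and forces $\name{y}$ into a finite set.
\end{itemize}
Suppose that $\sigma$, of level $i\geq n$, is not good. Colour each good
successor of $\sigma$ by the value of $\name{x}$ which a chosen witness
decides, and give one more colour to the other successors. By (N1), some
colour class has norm at least $\nor_p(\sigma)-2^{-i}$. It does not consist of
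good nodes, for then the union of their witnesses would make $\sigma$ good.

Repeating this, we get a condition $q\subseteq p$ through $\sigma$ in which no
node extending $\sigma$ is good. Take $q'\geq q$ deciding $\name{x}$ and
$\name{y}$. Take a node $\tau\supseteq\sigma$ of $q'$ from whose level on all
norms in $q'$ are at least $n$. Then $\{z\in q':\tau\subseteq z\}$ shows that
$\tau$ is good, a contradiction.

So all nodes of level $\min(B\setminus n)$ are good. There are at most $m_n$
of them, and the union of their witnesses is the required condition.

(3)\quad Given a countable elementary submodel containing $p$, apply (2)
inside it to each of its names for ordinals in turn, and then apply (1).
\end{proof}

\begin{proposition}
\label{model}
Assume CH, and let $B$ and $\omega\setminus B$ be infinite. Let
$\bbP_{\omega_2}$ be the countable support iteration which uses $\bbS_B$ at
even stages and $\bbM$ at odd stages. In the extension,
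$2^{\aleph_0}=\aleph_2$ and the following hold.
\begin{enumerate}
\item If $w_n\subseteq\bH(n)$ and $|w_n|\leq\sqrt{\bH(n)}$ for $n\notin B$,
then some $x\in\cX\cap\bV$ satisfies $x(n)\notin w_n$ for all $n\notin B$.
\item For any $\aleph_1$ sets in $\cK_B$ there are sets $M_l\in\cK_B$,
$l<\omega$, such that each of the given sets is included in some $M_l$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the standard theory of proper iterations \cite{BJ95}, cardinals are
preserved, $2^{\aleph_0}=\aleph_2$, and any $\aleph_1$ reals appear at an
intermediate stage. The Mathias reals give $\gb=\aleph_2$.

(1)\quad For finite $u\subseteq\omega_2$ write $p\leq_{u,n}q$ if $p\leq q$ and
$q\rest\beta\forces p(\beta)\leq_nq(\beta)$ for all $\beta\in u$.

\begin{claim}
\label{iter}
Let $n\notin B$, $\alpha\leq\omega_2$, $p\in\bbP_\alpha$, and let
$u\subseteq\alpha$ be finite. Let $\name{w}$ and $\name{Y}$ be
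$\bbP_\alpha$--names for a subset of $\bH(n)$ of size at most $k$ and for a
countable set of ordinals. Then there are $q\geq_{u,n}p$, a set
$w\subseteq\bH(n)$ of size at most $k\cdot m_n^{|u|}$, and a countable set $Y$
such that $q\forces\name{w}\subseteq w\ \&\ \name{Y}\subseteq Y$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $|u|$. For $u=\emptyset$ the claim follows from
properness. Otherwise let $\beta=\max(u)$.

In the extension by $\bbP_{\beta+1}$, choose a condition $\name{t}$ of the
tail of the iteration which is stronger than the tail of $p$, decides
$\name{w}$, and forces $\name{Y}$ into a countable set from $\bV$. Let
$\name{w}_1$ be the decided value. Let $\name{Y}_1$ be that countable set,
enlarged to include the support of $\name{t}$.

In the extension by $\bbP_\beta$, apply \ref{step}(2) to $p(\beta)$,
$\name{w}_1$ and $\name{Y}_1$. This is possible because
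$2^{\bH(n)}<r_{n+1}\leq r_{\min(B\setminus n)}$. Taking unions of the
remaining possibilities, we get $\bbP_\beta$--names
$\name{s}\geq_np(\beta)$, $\name{w}_2$ and $\name{Y}_2$ such that
$|\name{w}_2|\leq k\cdot m_n$, $\name{Y}_2$ is countable, and $\name{s}$
forces $\name{w}_1\subseteq\name{w}_2$ and $\name{Y}_1\subseteq\name{Y}_2$.

The inductive hypothesis for $p\rest\beta$, $u\setminus\{\beta\}$,
$\name{w}_2$ and $\name{Y}_2$ gives $q'$, $w$ and $Y$. The condition
$q'\conc\name{s}$ forces the support of $\name{t}$ into $Y$. Hence
$q'\conc\name{s}\conc\name{t}$ defines a condition $q\in\bbP_\alpha$, and it
is as required.
\end{proof}

Let $p_0$ and names $\name{w}_n$ as in (1) be given. We choose conditions
$p_{n+1}\geq_{u_n,n}p_n$. Here $|u_n|\leq n$, and by bookkeeping the sets
$u_n$ increase and exhaust the supports of all these conditions. For $n\in B$
let $p_{n+1}=p_n$. For $n\notin B$ use \ref{iter} to make $p_{n+1}$ force
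$\name{w}_n$ into a set $w'_n\in\bV$ with
\[|w'_n|\leq m_n^n\sqrt{\bH(n)}<\bH(n).\]
Applying \ref{step}(1) coordinate by coordinate, we get an upper bound of the
conditions $p_n$. It forces that any $x\in\bV$ avoiding the sets $w'_n$ is as
required.

(2)\quad Let $K_\xi\in\cK_B$ for $\xi<\omega_1$. For each $\xi$ choose
$1\leq a^\xi_0<a^\xi_1<\ldots$ and sets $w^\xi_i\subseteq\bH(i)$ such that,
for every $k$, the sequence
$\langle w^\xi_i:i\in B\cap[a^\xi_k,a^\xi_{k+1})\rangle$ is an
$a^\xi_k$--cover of $K_\xi$. A later $\bbS_B$--generic $z$ satisfies
$w^\xi_i\in z(i)$ for every $\xi$ and almost all $i\in B$.

Let $g$ dominate all the functions $k\mapsto a^\xi_{k+1}$, with $g(k)>k$ for
all $k$. Put $b_0=0$ and $b_{j+1}=g(b_j)$. For $i\in B\cap[b_j,b_{j+1})$ let
\[w_i=\bigcup\{w\in z(i):|w|\leq\bH(i)^{1/(j+1)}\}.\]
As $i\geq j$ and $|z(i)|\leq\bH(i)^{1/(i+1)}$, we have
$|w_i|\leq\bH(i)^{2/(j+1)}$. Therefore each of the compact sets
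\[M_l=\{x\in\cX:(\forall j\geq l)(\exists i\in B\cap[b_j,b_{j+1}))
(x(i)\in w_i)\}\]
has an $a$--cover for every $a\geq 1$: use one $j\geq\max(l,2a+1)$. So
$M_l\in\cK_B$.

Fix $\xi$. For all large $j$ and $k=b_j$, the interval
$[a^\xi_k,a^\xi_{k+1})$ is included in $[b_j,b_{j+1})$. For $i\in B$ in this
interval we have $w^\xi_i\in z(i)$ and $|w^\xi_i|\leq\bH(i)^{1/(j+1)}$, so
$w^\xi_i\subseteq w_i$. Hence $K_\xi\subseteq M_l$ for some $l$.
\end{proof}

To draw conclusions in ZFC we need Tukey reductions to persist under forcing.
This is a variant of the definability theorem of \cite{ST04}.

\begin{lemma}
\label{abs}
Let $\cI,\cJ$ be Borel sw--closed ideals. If $\cI\leq_T\cJ$, then the same
holds in every generic extension.
\end{lemma}

\begin{proof}
Let $f:\cI\longrightarrow\cJ$ be Tukey. For clopen $U$ let $\Gamma(U)$ be the
closure of $\bigcup\{K\in\cI:f(K)\subseteq U\}$, and put
$g(L)=\bigcap_n\Gamma(L^{(n)})$. The map $g$ is monotone and Borel, it is
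coded by the countable object $\Gamma$, and $K\subseteq g(f(K))$ for
$K\in\cI$.

Let $L\in\cJ$. For each $n$ choose a finite $\cA_n\subseteq\cI$ such that
$f(K)\subseteq L^{(n)}$ for $K\in\cA_n$ and
$\Gamma(L^{(n)})\subseteq(\bigcup\cA_n)^{(n)}$. As $\cJ$ is sw--closed, $f$ is
bounded on $\bigcup_n\cA_n$. So one set $K^*\in\cI$ includes all members of
all $\cA_n$. Then $g(L)\subseteq\bigcap_n(K^*)^{(n)}=K^*$. We have shown that
\[(\forall L\in\cJ)(g(L)\in\cI)\quad\mbox{ and }\quad
(\forall K\in\cI)(\exists L\in\cJ)(K\subseteq g(L)).\]
These statements are $\Pi^1_2$, so they persist by Shoenfield's theorem. In
the extension, any choice of a witness $L$ for each $K$ is a Tukey map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
(1)\quad Force CH, call the resulting universe $\bV$, and pass to the
extension of \ref{model}. By \ref{model}(2), $\add(\cI_{\gp_B})=\aleph_2$. A
Cohen real $c\in\cX$ over $\bV$ would agree with each $x\in\cX\cap\bV$ at some
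$n\notin B$. This contradicts \ref{model}(1) for $w_n=\{c(n)\}$. So the
$\aleph_1$ meager sets coded in $\bV$ cover $\cX$.

(2)\quad The first equivalence follows from \ref{tukey} and \ref{narrow}.
Suppose that $A\subseteq^*B$. Finite changes of $A$ do not affect $\cK_A$, so
assume that $A\subseteq B$. For compact $K$ put
\[f(K)=\{x\in\cX:(\exists y\in K)(x\rest A=y\rest A)\}.\]
Then $f$ maps $\cK_A$ into $\cK_A\subseteq\cK_B$. For $L\in\cK_B$ the set
$L'=\{y:f(\{y\})\subseteq L\}$ is compact, and it includes every $K$ with
$f(K)\subseteq L$. The restriction to $A$ of an $a$--cover of $L$ is an
$a$--cover of $L'$, because a point may be changed outside $A$ so as to avoid
the remaining sets $w_i$. Thus $L'\in\cK_A$, and $f$ is Tukey.

Finally, suppose that $\cK_A\leq_T\cK_B$ while $C=A\setminus B$ is infinite.
Then $\cK_C\leq_T\cK_B$ by the previous paragraph. By \ref{abs} this remains
true in the model used for (1). Work there, and apply \ref{model}(2) to the
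images of the singletons $\{x\}$, $x\in\cX\cap\bV$, under a Tukey map. It
follows that $\cX\cap\bV$ is covered by countably many sets $K_j\in\cK_C$.
Choose covers of the sets $K_j$ on pairwise disjoint intervals. Together they
give sets $w_n$, $n\in C$, with $|w_n|\leq\sqrt{\bH(n)}$, such that every
$x\in\cX\cap\bV$ satisfies $x(n)\in w_n$ for some $n\in C$. This contradicts
\ref{model}(1).
\end{proof}

Corollary \ref{tukey} classifies the forcing notions of regular parameters up
to mutual embeddability. By \ref{noniso}, their classification up to
equivalence is strictly finer, and we leave it open.

\begin{problem}
For which regular parameters $\gp$ is $\Qt(\gp)$ equivalent to $\UM$?
\end{problem}

\end{document}
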